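\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\pp}{\mathbb P}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The pressure function for products of matrices\\ is arbitrary at negative exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

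\begin{document}
\maketitle

\begin{abstract}
The pressure of an irreducible and contracting family of matrices is analytic at positive exponents. We determine what it can be at negative exponents, the range which governs lower large deviations. For $d\ge3$ and $\eps>0$, a function on $(-\infty,-\eps]$ is the pressure of a finitely supported Zariski dense measure on $\GL_d(\rr)$ if and only if it is convex, is Lipschitz and has an asymptote. Three $3\times3$ matrices suffice. In particular, phase transitions can be dense and the rate function of the norm can be nowhere analytic on an interval. For matrices with rational entries, the only additional restriction is one of computability. We also show that the spectral radius of a Zariski dense random product need not satisfy a large deviation principle, which disproves a conjecture of Sert.
\end{abstract}

\tableofcontents

\section{Introduction}

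Let $\mu$ be a finitely supported positive measure on $\GL_d(\rr)$. Its \emph{pressure function} is
\begin{equation}\label{eq:pressure}
\PP(s)=\lim_{n\to\infty}\frac1n\log\int\|v_n\cdots v_1\|^s\,d\mu^{\otimes n}(v_1,\dots,v_n),\qquad s\in\rr .
\end{equation}
The integrals are submultiplicative in $n$ for $s\ge0$ and supermultiplicative for $s\le0$, so the limit exists. The function $\PP$ is convex, and the points where it is not analytic are called phase transitions.

When $\mu$ is a probability measure, $\PP$ describes the large deviations of the product $W_n$ of $n$ independent matrices with law $\mu$. Sert \cite{Se19} proved that, if $\mu$ is Zariski dense, then $\frac1n\log\|W_n\|$ satisfies a large deviation principle with a convex rate function. By Varadhan's lemma, this rate function is the Legendre transform of $\PP$. Positive exponents describe abnormally large products and negative exponents describe abnormally small ones.

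Positive exponents are well understood. Feng and K\"aenm\"aki \cite{FK11} showed that $\PP$ is differentiable on $(0,\infty)$ for irreducible families. Guivarc'h and Le Page \cite{GLP16} proved that it is analytic there under strong irreducibility and contractivity. Hautec\oe ur \cite{Ha25} extended this to non-invertible matrices that are only irreducible and contracting. For invertible, strongly irreducible and contracting families, $\PP$ is also analytic in a neighbourhood of $0$, by the work of Le Page \cite{LP82,BL85}.

Much less is known further to the left. Feng \cite{Fe05} and Testud \cite{Te06} found finitely many phase transitions at negative exponents for the $L^q$-spectra of some self-similar measures with overlaps. Elliptic elements can make the pressure of $2\times2$ matrices freeze \cite{DGR19,Ru23,MQ25}. Rush \cite[Section~1]{Ru26} asks when the rate function is analytic. He proposes that, for compactly supported, fully strongly irreducible and fully proximal measures on $\GL_d(\rr)$, the pressure is analytic outside at most $d-1$ points. These hypotheses hold for Zariski dense measures.

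We show that for $d\ge3$ there is no regularity theory at all on this side. On any half-line $(-\infty,-\eps]$, every function allowed by convexity and the trivial bounds is the pressure of a finitely supported Zariski dense measure (Theorem~\ref{th:main}). Thus the proposal above fails in every dimension $d\ge3$. Up to an additive constant, the lowest part of the rate function is an arbitrary decreasing convex function (Corollary~\ref{cor:rate}). Our three matrices involve angles with special Diophantine properties, but the phenomenon does not depend on transcendental parameters: we also characterize the pressures of rational matrices (Theorem~\ref{th:rational}).

Another question on lower deviations concerns eigenvalues. Sert conjectured that, for a Zariski dense measure on a connected reductive group, the moduli of the eigenvalues of $W_n$ satisfy the same large deviation principle as its singular values \cite[Section~6]{Se19}. Boulanger, Mathieu, Sert and Sisto \cite{BMSS23} proved this for simple groups of rank one. We give a counterexample in $\SL_2\times\SL_2$ (Theorem~\ref{th:spectral}).

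Several ingredients come from earlier work. The form of Theorem~\ref{th:main} is that of the flexibility theorem of Kucherenko and Quas \cite{KQ22} for continuous potentials on a full shift. There an arbitrary continuous function is available, whereas here only finitely many matrix entries are. The form of Theorem~\ref{th:rational} is modelled on the characterization of entropies by Hochman and Meyerovitch \cite{HM10}. Destroying the growth of a product by a rotation close to a quarter turn is a classical device, see for instance \cite{FaKr08,BM15}. Identifying a pressure through a convergent renewal series goes back at least to Hofbauer \cite{Ho77}. Undecidable problems have been encoded in matrix products in \cite{TB97}, and Diophantine equations in \cite{BHHKP08}.

Section~\ref{sec:results} states the results. Section~\ref{sec:notations} fixes notations, proves the necessary conditions and outlines the construction. Theorem~\ref{th:main} is proved in Sections~\ref{sec:angles} to \ref{sec:zariski}, Theorem~\ref{th:rational} in Section~\ref{sec:rational} and Theorem~\ref{th:spectral} in Section~\ref{sec:spectral}. Section~\ref{sec:examples} contains examples, including non-invertible ones in dimension two.

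\section{Main Results}\label{sec:results}

\subsection{Assumptions}

The measures in our first two theorems satisfy the following condition.

\medskip
\noindent\textbf{(Zar)} The semigroup generated by the support of $\mu$ is Zariski dense in $\GL_d(\rr)$.
\medskip

It implies strong irreducibility and contractivity in all exterior powers \cite{GM89}. In particular, the pressure is then analytic on a neighbourhood of $[0,\infty)$. This is why we work on a half-line $(-\infty,-\eps]$, where $\eps>0$ is arbitrary and fixed from now on.

\begin{definition}
A function $f:(-\infty,-\eps]\to\rr$ is \emph{admissible} if it is convex and Lipschitz, and if $f(s)-b-cs\to0$ as $s\to-\infty$ for some $b,c\in\rr$. It is \emph{effective} if
\begin{equation}\label{eq:sup}
f(s)=\sup_{k\ge1}\,(b_k+c_ks)
\end{equation}
for a bounded sequence $(b_k,c_k)\in\qq^2$ that is computable by a Turing machine.
\end{definition}

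By Lemma~\ref{lem:admissible} below, the admissible functions are those of the form \eqref{eq:sup} with an arbitrary bounded real sequence.

\subsection{The pressure on the negative half-line}

\begin{theorem}\label{th:main}
Let $d\ge3$ and $f:(-\infty,-\eps]\to\rr$. The following are equivalent.
\begin{enumerate}
\item $f$ is admissible.
\item $f$ is the restriction of the pressure of a finitely supported measure on $\GL_d(\rr)$.
\item $f$ is the restriction of the pressure of a finitely supported measure on $\GL_d(\rr)$ that satisfies \textbf{(Zar)}.
\end{enumerate}
For $d=3$, the measure in \textup{(3)} can be chosen with three atoms.
\end{theorem}

Normalizing $\mu$ to a probability measure changes $\PP$ by an additive constant. This gives the following consequence.

\begin{corollary}\label{cor:rate}
Let $J:[a,b]\to\rr$ be continuous and convex, with negative left derivative at $b$. There is a probability measure on $\GL_3(\rr)$ with three atoms, satisfying \textbf{(Zar)}, for which the rate function of $\frac1n\log\|W_n\|$ is infinite on $(-\infty,a)$ and differs from $J$ by a constant on $[a,b]$.
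\end{corollary}

We do not treat $\GL_2(\rr)$, and we make no claim about generic matrices. If non-invertible matrices are allowed, as in \cite{Ha25}, then dimension two is enough (Proposition~\ref{prop:two}).

\subsection{Rational matrices}

We call a measure \emph{rational} if it has finitely many atoms, all in $\GL_d(\qq)$, and rational weights.

\begin{theorem}\label{th:rational}
A function on $(-\infty,-\eps]$ is the restriction of the pressure of a rational measure, in some dimension $d$, if and only if it is effective. In that case the measure can be chosen to satisfy \textbf{(Zar)}.
\end{theorem}

Hence a rational Zariski dense measure can have a dense set of phase transitions, and its pressure at $s=-1$ can be a non-computable number (Section~\ref{sec:examples}). At positive exponents, the pressure can be computed to any precision \cite{Mo16}.

\subsection{The spectral radius}

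We denote the spectral radius by $\rho$, and we let $\SL_2\times\SL_2$ act on $\rr^2\otimes\rr^2$.

\begin{theorem}\label{th:spectral}
There is a finitely supported probability measure on $\SL_2(\zz)\times\SL_2(\zz)$, whose support generates a Zariski dense subsemigroup of $\SL_2\times\SL_2$, such that $\frac1n\log\rho(W_n)$ satisfies no large deviation principle. Even when $n$ is restricted to even integers, it does not satisfy the large deviation principle of $\frac1n\log\|W_n\|$.
\end{theorem}

By the contraction principle, the normalized vector of the logarithms of the moduli of all eigenvalues satisfies no large deviation principle either.

\section{Notations and Sketch of proof}\label{sec:notations}

\subsection{Notations}

We write $\mu=\sum_{a\in\mathcal A}p_a\delta_{A_a}$, where $\mathcal A$ is a finite alphabet. For a word $w=a_1\cdots a_n$ we set $|w|=n$, $p_w=p_{a_1}\cdots p_{a_n}$ and $A_w=A_{a_1}\cdots A_{a_n}$. The integral in \eqref{eq:pressure} is then $Z_n(s)=\sum_{|w|=n}p_w\|A_w\|^s$. Norms of matrices are operator norms, and $\PP$ does not depend on their choice.

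In Sections~\ref{sec:notations} to \ref{sec:rational} we always have $s\le-\eps$, and we put $t=-s$. Given a function $f$, we define
\begin{equation}\label{eq:series}
\mathcal S(s)=\sum_{w}p_w\|A_w\|^{s}e^{-|w|f(s)},
\end{equation}
where the sum runs over all finite words. If $\mathcal S(s)<\infty$, then $\PP(s)\le f(s)$.

The set $\nn$ contains $0$. For $n\in\nn^k\setminus\{0\}$, let $|n|=n_1+\dots+n_k$. With $m=|n|$, the number $\binom mn$ of words with letter counts $n$ satisfies
\begin{equation}\label{eq:types}
(m+1)^{-k}e^{mH(n/m)}\le\binom mn\le e^{mH(n/m)},
\end{equation}
where $H$ is the Shannon entropy.

A cone is \emph{proper} if it is closed and convex, contains no line and has non-empty interior. Once a proper cone is fixed, $A\succeq B$ means that $A-B$ preserves it. Inequalities between maps that preserve the cone can be multiplied.

\subsection{The necessary conditions}

\begin{lemma}\label{lem:admissible}
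A function is admissible if and only if it has the form \eqref{eq:sup} for a bounded sequence $(b_k,c_k)\in\rr^2$.
\end{lemma}

\begin{proof}
Let $f$ be admissible, with asymptote $b_\infty+c_\infty s$. By convexity, $f(s)-b_\infty-c_\infty s$ is non-negative and non-decreasing. Let $b+cs$ be a supporting line at $s_0<-\eps$. Its slope is bounded by the Lipschitz constant, and $c\ge c_\infty$. Moreover,
\[
b_\infty\le b_\infty+(c_\infty-c)s_0\le f(s_0)-cs_0=b\le f(-\eps)+c\eps .
\]
The supporting lines at the rational points therefore give \eqref{eq:sup}.

Conversely, a function \eqref{eq:sup} is convex and Lipschitz. With $c_\infty=\inf c_k$, the function $f(s)-c_\infty s$ is non-decreasing and at least $\inf b_k$. Hence it converges at $-\infty$.
\end{proof}

\begin{lemma}\label{lem:necessary}
The pressure of a finitely supported measure on $\GL_d(\rr)$ is admissible. The pressure of a rational measure is effective.
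\end{lemma}

\begin{proof}
By supermultiplicativity and Jensen's inequality,
\[
\PP(s)=\sup_n\frac1n\log Z_n(s)=\sup_{n}\sup_\pi\Big(\frac1n\sum_{|w|=n}\pi_w\log\frac{p_w}{\pi_w}+\frac sn\sum_{|w|=n}\pi_w\log\|A_w\|\Big),
\]
where $\pi$ runs over the positive rational probability vectors on words of length $n$. This is a supremum of countably many affine functions $b+cs$. Their coefficients satisfy $\log\min p_a\le b\le\log\sum p_a$ and $|c|\le\log\max\|A_a^{\pm1}\|$.

If the measure is rational, then $b$ and $c$ can be computed to any precision from $(n,\pi)$. As $s<0$, replacing $b$ by rational approximations from below and $c$ by rational approximations from above does not change the supremum.
\end{proof}

\subsection{Sketch of proof of Theorem~\ref{th:main}}

Consider two plane rotations and a diagonal matrix $\diag(1,\eta)$ with $\eta$ small, each multiplied by a large scalar. Most products are very large and carry almost no weight when $s<0$. A product can be small if it contains runs of rotations whose total angle is exponentially close to a quarter turn, because such a run exchanges the two axes.

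We choose the two angles so that this resonance happens only for a sparse sequence of letter counts $n^k$. The proportion of the two letters in $n^k$ fixes the weight of a resonant run, and the precision of the resonance fixes the growth that it removes. So each $k$ contributes one affine function $L_k$ to the pressure, and both coefficients of $L_k$ can be prescribed.

The main difficulty is to prove that no other words contribute, so that $\PP=\sup_kL_k$ exactly. An entry of a $2\times2$ product is a signed sum over paths, and its cancellations are hard to control. We therefore act on symmetric $2\times2$ matrices and damp the off-diagonal entry. The norm of every product is then comparable to a sum over the same paths with positive terms, which can be bounded run by run. The same damping makes the three matrices Zariski dense in $\GL_3(\rr)$.

\section{Construction of the angles}\label{sec:angles}

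Let $\TT=\rr/\zz$. For $n\in\nn^2$ and $\theta\in\TT^2$ we write $n\cdot\theta=n_1\theta_1+n_2\theta_2$. This section produces the resonances.

\begin{proposition}\label{prop:angles}
Let $K\ge2$. For $k\ge1$, let $r_k\in[0.9,1.1]$ and let $I_k\subset(0,1)$ be a non-empty open interval. There exist $\theta\in\TT^2$ and vectors $n^k\in\nn^2$ with the following properties. The numbers $m_k=|n^k|$ increase, $m_k\ge4^kK$, the ratio $u_k=n^k_1/m_k$ belongs to $I_k$, and
\begin{equation}\label{eq:resonant}
e^{-5Kr_km_k-1}\le\cos^2(\pi n^k\cdot\theta)\le e^{-5Kr_km_k}.
\end{equation}
Every other non-zero $n\in\nn^2$ satisfies
\begin{equation}\label{eq:nonresonant}
\min\{\cos^2(\pi n\cdot\theta),\sin^2(\pi n\cdot\theta)\}\ge e^{-3K|n|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $E_m$ be the closed set of $\vartheta\in\TT$ with $\min\{\cos^2\pi\vartheta,\sin^2\pi\vartheta\}\le e^{-3Km}$. This minimum is at least $\operatorname{dist}(2\vartheta,\zz)^2$, so the Lebesgue measure of $E_m$ satisfies $|E_m|\le2e^{-3Km/2}$.

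Once $n^1,\dots,n^k$ are chosen, let $G_k$ be the set of $\theta$ that satisfy, with strict inequalities, \eqref{eq:resonant} for these vectors and \eqref{eq:nonresonant} for all other non-zero $n$. We choose the vectors inductively so that $|G_k|>0$. We have $|G_0|>0$, because $\sum_{m\ge1}(m+1)|E_m|<1$.

Suppose that $|G_{k-1}|=4\gamma>0$. Choose $L$, larger than all previous $m_i$, with $\sum_{m>L}(m+1)|E_m|<\gamma$. Let $O\supset G_{k-1}$ be the open set defined by the conditions of $G_{k-1}$ with $|n|\le L$. There is a trigonometric polynomial $\phi\le\mathbf 1_O$ with $\int\phi>3\gamma$. Take a large prime $m_k>\max\{L,4^kK\}$ and a vector $n^k$ with $|n^k|=m_k$ and $n_1^k/m_k\in I_k$. This vector is primitive.

For $\vartheta\in\TT$, let $\lambda_\vartheta$ be the uniform probability measure on the circle $\{\theta:n^k\cdot\theta=\vartheta\}$. Its Fourier coefficients vanish outside $\zz n^k$. This has two consequences. First, if $m_k$ is large, then $\lambda_\vartheta(O)\ge\int\phi\,d\lambda_\vartheta>3\gamma$ for every $\vartheta$. Second, if $n\notin\zz n^k$, then $n\cdot\theta$ is uniformly distributed under $\lambda_\vartheta$. So, for every $\vartheta$, all the conditions of $G_k$ indexed by $n\notin\zz n^k$ hold on a set of $\lambda_\vartheta$-measure at least $2\gamma$.

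The remaining conditions depend only on $\vartheta$. The strict form of \eqref{eq:resonant} holds on an interval of length at least
\[
\pi^{-1}(1-e^{-1/2})e^{-5Kr_km_k/2}\ge\tfrac1{10}e^{-2.75Km_k}.
\]
The conditions for $jn^k$ with $j\ge2$ read $j\vartheta\notin E_{jm_k}$. They remove a set of measure at most
\[
\sum_{j\ge2}2e^{-3Kjm_k/2}\le4e^{-3Km_k}.
\]
For large $m_k$, a set of $\vartheta$ of positive measure remains. Lebesgue measure on $\TT^2$ equals $\int\lambda_\vartheta\,d\vartheta$, so $|G_k|>0$.

Finally, pick a point in each $G_k$ and let $\theta$ be an accumulation point. For each $n$, the condition imposed in $G_k$ does not depend on $k$ once $k$ is large. It passes to the limit as a non-strict inequality.
\end{proof}

\section{Three matrices with prescribed pressure}\label{sec:three}

This section proves the following statement, which is the core of Theorem~\ref{th:main}.

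\begin{proposition}\label{prop:three}
Let $f$ be admissible. There is a measure on $\GL_3(\rr)$ with three atoms, which preserve a proper cone, and there is a constant $C$ such that $\PP(s)=f(s)$ and $\mathcal S(s)\le e^{Ct}$ for all $s\le-\eps$.
\end{proposition}

\subsection{The matrices}

Write $f$ in the form \eqref{eq:sup} with $|b_k|,|c_k|\le M$, and repeat each pair infinitely often. This formula extends $f$ to all negative $s$, so we may assume that $\eps\le1$. Set
\[
B=3(M+1),\qquad K=100(M+1)/\eps .
\]
For $t\ge\eps$ we then have
\begin{equation}\label{eq:sizes}
K\ge100,\qquad Kt\ge100,\qquad B\le0.03\,Kt,\qquad|f(s)|\le0.02\,Kt .
\end{equation}

Let $g(u)=H(u,1-u)+(2u-1)B$, so that $g(0)=-B$ and $g(1)=B$. Choose $r_k\in[0.9,1.1]$, and then non-empty open intervals $I_k\subset(0,1)$, such that
\[
4K\,\frac{1-r_k}{1+r_k}=c_k+2^{-k},\qquad b_k-2^{-k}<\frac{g(u)}{1+r_k}<b_k\quad\text{for }u\in I_k .
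\]
Proposition~\ref{prop:angles} provides $\theta$, $n^k$, $m_k$ and $u_k$. The affine functions
\[
L_k(s)=\frac{g(u_k)+4K(1-r_k)s}{1+r_k}
\]
satisfy
\begin{equation}\label{eq:lines}
L_k(s)\le f(s)-2^{-k}t,\qquad\limsup_{k\to\infty}L_k(s)=f(s).
\end{equation}

We identify $\rr^3$ with the space of real symmetric $2\times2$ matrices. We give it the Frobenius norm and the cone of positive semidefinite matrices. Let $R_\varphi$ be the rotation of angle $\varphi$. Put $\beta=e^{-10K}$, and choose $0<\alpha\le\sqrt\beta/2$ with $\log\alpha/\log\beta$ irrational. Define
\[
U(\vartheta)X=R_{\pi\vartheta}XR_{\pi\vartheta}^{\mathsf T},\qquad
D\begin{pmatrix}x&y\\y&z\end{pmatrix}=\begin{pmatrix}x&\alpha y\\ \alpha y&\beta z\end{pmatrix}.
\]
Our matrices and their weights are
\begin{equation}\label{eq:matrices}
A_1=e^{4K}U(\theta_1),\quad A_2=e^{4K}U(\theta_2),\quad A_3=e^KD,\qquad(p_1,p_2,p_3)=(e^B,e^{-B},1).
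\end{equation}
They are invertible and preserve the cone.

\subsection{The norm of a product}

A word that begins and ends with the letter $3$ can be written uniquely as
\begin{equation}\label{eq:word}
w=3^{j_0}w_13^{j_1}w_2\cdots w_N3^{j_N},
\end{equation}
where $N\ge0$, $j_i\ge1$, and the \emph{runs} $w_i$ are non-empty words in the letters $1$ and $2$. Let $n(w_i)\in\nn^2$ be the vector of letter counts of $w_i$. For $\sigma,\sigma'\in\{0,1\}$, put
\[
\tau_i(\sigma,\sigma')=\begin{cases}\cos^2(\pi n(w_i)\cdot\theta)&\text{if }\sigma=\sigma',\\ \sin^2(\pi n(w_i)\cdot\theta)&\text{if }\sigma\ne\sigma'.\end{cases}
\]
We define
\[
\Sigma(w)=\sum_{\sigma\in\{0,1\}^{N+1}}\ \prod_{i=0}^N\beta^{j_i\sigma_i}\prod_{i=1}^N\tau_i(\sigma_{i-1},\sigma_i),
\qquad\kappa(w)=4K\sum_{i=1}^N|w_i|+K\sum_{i=0}^Nj_i .
\]

\begin{lemma}\label{lem:paths}
Every word \eqref{eq:word} satisfies
\[
2^{-N-2}\,\Sigma(w)\le e^{-\kappa(w)}\|A_w\|\le2\,(3/2)^{N+1}\,\Sigma(w).
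\]
\end{lemma}

\begin{proof}
For $X=\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$, let $\Delta_jX=\diag(x,\beta^jz)$. If $X$ is positive semidefinite and $j\ge1$, then $\alpha^{2j}y^2\le\beta^jxz/4$. Therefore
\[
\tfrac12\Delta_j\preceq D^j\preceq\tfrac32\Delta_j .
\]
The map $U(\vartheta)$ sends $\diag(1,0)$ to a matrix with diagonal $(\cos^2\pi\vartheta,\sin^2\pi\vartheta)$, and symmetrically for $\diag(0,1)$. Hence
\[
\Sigma(w)=\tr\big(\Delta_{j_0}U(n(w_1)\cdot\theta)\Delta_{j_1}\cdots U(n(w_N)\cdot\theta)\Delta_{j_N}I\big).
\]
It remains to note that $\frac12\tr(WI)\le\|W\|\le2\tr(WI)$ for every linear map $W$ that preserves the cone. The first inequality is Cauchy--Schwarz. The second holds because $-WI\le WX\le WI$ whenever $\|X\|\le1$.
\end{proof}

A run $v$ is \emph{resonant of type $k$} if $n(v)=n^k$. In that case we set $x(v)=r_km_k$ and $\omega(v)=1$. For any other run we set $x(v)=0$ and $\omega(v)=e^{-3K|v|}$. For a word \eqref{eq:word}, let $x_i=x(w_i)$ and $x_0=x_{N+1}=0$, and put
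\[
y_i=\frac{x_i+x_{i+1}}2\quad(0\le i\le N),\qquad\text{so that}\qquad\sum_{i=0}^Ny_i=\sum_{i=1}^Nx_i .
\]
The next lemma bounds the norm of every product from below by local terms.

\begin{lemma}\label{lem:local}
Every word \eqref{eq:word} satisfies
\[
\log\|A_w\|\ge\sum_{i=1}^N\big(4K|w_i|+\log\omega(w_i)\big)+\sum_{i=0}^N\big(Kj_i-5K\min\{j_i,y_i\}\big)-2(N+1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:resonant} and \eqref{eq:nonresonant},
\[
\tau_i(\sigma,\sigma)\ge e^{-1}\omega(w_i)e^{-5Kx_i},\qquad\tau_i(\sigma,1-\sigma)\ge e^{-1}\omega(w_i).
\]
Let $F\subset\{0,\dots,N\}$ contain no two consecutive integers. Since $\beta=e^{-10K}$, the term $\sigma=\mathbf 1_F$ of $\Sigma(w)$ gives
\[
\log\Sigma(w)\ge-N+\sum_{i=1}^N\log\omega(w_i)-5K\sum_{i=0}^Ny_i+10K\sum_{i\in F}(y_i-j_i).
\]
Apply this to the set of even $i$ with $y_i>j_i$, then to the set of odd $i$ with $y_i>j_i$, and average the two inequalities. As $y-(y-j)^+=\min\{j,y\}$, we obtain
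\[
\log\Sigma(w)\ge-N+\sum_{i=1}^N\log\omega(w_i)-5K\sum_{i=0}^N\min\{j_i,y_i\}.
\]
We conclude with Lemma~\ref{lem:paths} and the inequality $N+(N+2)\log2\le2(N+1)$.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For all $s\le-\eps$ we have $\mathcal S(s)\le e^{3Kt}$.
\end{lemma}

\begin{proof}
We write $f$ for $f(s)$. Let $\mathcal S'$ be the part of the series \eqref{eq:series} that comes from the words \eqref{eq:word}. Since $\|A_{3w3}\|\le e^{2K}\|A_w\|$, we have $\mathcal S(s)\le e^{2Kt+2f}\mathcal S'$.

We insert Lemma~\ref{lem:local} in $\mathcal S'$ and first sum over each $j_i$, keeping the runs fixed. By \eqref{eq:sizes}, the function
\[
j\longmapsto-j(f+Kt)+5Kt\min\{j,y\}
\]
has slope at least $Kt/2$ to the left of $y$ and at most $-Kt/2$ to the right of $y$. Its value at $y$ is $y(4Kt-f)$. Hence
\[
\sum_{j\ge1}e^{-j(f+Kt)+5Kt\min\{j,y\}}\le3\,e^{y(4Kt-f)} .
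\]
Since $\sum y_i=\sum x_i$, the remaining sum factorizes over the runs:
\[
\mathcal S'\le\sum_{N\ge0}(3e^{2t})^{N+1}T^N,\qquad
T=\sum_{v}p_v\,\omega(v)^{-t}\,e^{-|v|(4Kt+f)}\,e^{x(v)(4Kt-f)},
\]
where $v$ runs over the non-empty words in the letters $1$ and $2$.

The non-resonant runs contribute to $T$ at most
\[
\sum_{m\ge1}\big(2e^{B-Kt-f}\big)^m\le2e^{-0.9Kt}.
\]
By \eqref{eq:types} and \eqref{eq:lines}, the runs of type $k$ contribute at most
\[
e^{m_k(1+r_k)(L_k(s)-f)}\le e^{-2^{-k}m_kt}\le e^{-2^kKt}.
\]
So $T\le e^{-Kt/2}$, and therefore $3e^{2t}T\le\frac12$. This gives $\mathcal S'\le6e^{2t}$, and the lemma follows from \eqref{eq:sizes}.
\end{proof}

\subsection{The lower bound. Proof of Proposition~\ref{prop:three}}

By Lemma~\ref{lem:upper}, it only remains to show that $\PP(s)\ge f(s)$.

Fix $k$ and let $j=\lceil r_km_k\rceil$. Consider the words \eqref{eq:word} in which every $j_i$ equals $j$ and every run has type $k$. For all $\sigma,\sigma'\in\{0,1\}$,
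\[
\beta^{j\sigma/2}\,\tau_i(\sigma,\sigma')\,\beta^{j\sigma'/2}\le e^{-5Kr_km_k}.
\]
This follows from \eqref{eq:resonant} if $\sigma=\sigma'$, and from the choice of $j$ otherwise. Hence $\Sigma(w)\le2^{N+1}e^{-5Kr_km_kN}$, and Lemma~\ref{lem:paths} gives
\[
\log\|A_w\|\le N\big(4K(1-r_k)m_k+K+\log3\big)+C_k,
\]
where $C_k$ does not depend on $N$.

These words have length $N(m_k+j)+j$. By \eqref{eq:types}, their total weight is at least $\big((m_k+1)^{-2}e^{m_kg(u_k)}\big)^N$. Letting $N\to\infty$, we get
\[
\PP(s)\ge\frac{m_kg(u_k)-2\log(m_k+1)+s\big(4K(1-r_k)m_k+K+\log3\big)}{m_k+\lceil r_km_k\rceil}.
\]
The right-hand side is $L_k(s)+o(1)$ as $k\to\infty$. By \eqref{eq:lines}, $\PP(s)\ge f(s)$. \qed

\section{Zariski density}\label{sec:zariski}

\subsection{Dimension three}

\begin{lemma}\label{lem:dense3}
The measure \eqref{eq:matrices} satisfies \textbf{(Zar)}.
\end{lemma}

\begin{proof}
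The Zariski closure $G$ of the generated semigroup is a group. Let $\widehat G$ be the Zariski closure of $\rr^*G$. By \eqref{eq:nonresonant}, $\theta_1$ is irrational, so $\widehat G$ contains $U(\TT)$. Since $\alpha$ and $\beta$ are multiplicatively independent, $\widehat G$ contains all invertible matrices that are diagonal in the coordinates $(x,y,z)$.

The infinitesimal generator of $U$ is a multiple of $(x,y,z)\mapsto(-2y,x-z,2y)$. The Lie algebra of $\widehat G$ is stable under conjugation by diagonal matrices. So it contains the elementary matrices $E_{12},E_{21},E_{23},E_{32}$, and $\widehat G=\GL_3$. Taking commutators gives $G\supset\SL_3$. Since $\det A_1>1$, we have $G=\GL_3$.
\end{proof}

\subsection{Adding matrices without changing the pressure}

\begin{lemma}\label{lem:extension}
Let $d\ge2$ and let $f$ be admissible. Let $\mu$ be a finitely supported measure on $\GL_d(\rr)$ whose atoms preserve a proper cone. Assume that $\PP(s)=f(s)$ and $\mathcal S(s)\le e^{Ct}$ for all $s\le-\eps$. Then there is a rational probability measure $\nu$ such that $\mu+\nu$ satisfies \textbf{(Zar)} and has pressure $f$ on $(-\infty,-\eps]$.
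\end{lemma}

\begin{proof}
Let $v$ be a unit vector in the interior of the cone, and let $\xi$ be a unit linear form in the interior of the dual cone. If $A\succeq0$ and $\xi(Av)=0$, then $A=0$. By compactness, there is $c>0$ such that $\xi(Av)\ge c\|A\|$ for all $A\succeq0$.

For $\Lambda>0$, let $\mathcal O$ be the non-empty open set of $R\in\GL_d(\rr)$ such that $R-\Lambda\,v\otimes\xi$ maps the non-zero vectors of the cone into its interior. For $R_1,\dots,R_N\in\mathcal O$ and any words $w_0,\dots,w_N$, possibly empty,
\[
\|A_{w_0}R_1A_{w_1}\cdots R_NA_{w_N}\|\ge\Lambda^N\prod_{i=0}^N\xi(A_{w_i}v)\ge\Lambda^N\prod_{i=0}^Nc\|A_{w_i}\| .
\]
If $\nu$ is a probability measure on $\mathcal O$, the series \eqref{eq:series} for $\mu+\nu$ is therefore at most
\[
\sum_{N\ge0}\big(\Lambda^{-t}e^{-f(s)}\big)^N\big(c^{-t}e^{Ct}\big)^{N+1}.
\]
As $|f(s)|/t$ is bounded, one large $\Lambda$ makes this finite for all $s\le-\eps$. The pressure of $\mu+\nu$ is then at most $f$. It is also at least $f$, because $\mu+\nu\ge\mu$.

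It remains to choose the support of $\nu$. Among the finite subsets $F$ of $\mathcal O\cap\GL_d(\qq)$, take one for which the Zariski closure $G$ of the generated group has maximal dimension. Adding any $R\in\mathcal O\cap\GL_d(\qq)$ to $F$ does not change the identity component $G^0$. So $R$ normalizes $G^0$, and a power of $R$ lies in $G^0$. These matrices $R$ are Zariski dense, hence $G^0$ is normal in $\GL_d$.

By the Perron--Frobenius theorem, no positive power of $R$ is scalar. So $G^0$ is not central, and it contains $\SL_d$. Some $R$ has $|\det R|\ne1$, so $G=\GL_d$. We take $\nu$ uniform on $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{lem:necessary}. Assume (1). For $d=3$, we obtain (3) from Proposition~\ref{prop:three} and Lemma~\ref{lem:dense3}.

For $d>3$, replace each $A_a$ by $A_a\oplus\eta I_{d-3}$, where $\eta=\min_a\|A_a^{-1}\|^{-1}$. The norms of all products are unchanged. The new matrices preserve the product of the previous cone with $\rr_+^{d-3}$. Lemma~\ref{lem:extension} then gives (3). \qed

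\section{Matrices with rational entries}\label{sec:rational}

We now prove Theorem~\ref{th:rational}. The necessity is part of Lemma~\ref{lem:necessary}. Let $f$ be effective, with $|b_k|,|c_k|\le M$. Near-resonances of angles will be replaced by exact zeros of a polynomial.

\subsection{A polynomial test on words}

Choose $B\ge3(M+3)$ with $e^B\in\nn$. To three letters $1,2,3$ we attach rational weights $p_i$ and scalars $\gamma_i$, where $(\log p_i,\log\gamma_i)$ equals $(-B,B)$, $(-B,-B)$ and $(B,0)$ respectively. For a probability vector $u\in\rr^3$, set
\[
b(u)=H(u)+\sum_iu_i\log p_i,\qquad c(u)=\sum_iu_i\log\gamma_i .
\]
The triangle with the three vertices above contains $[-B/3,B/3]^2$, and $0\le H\le\log3$. By the intermediate value theorem on the segments where $c$ is constant, the range of $(b,c)$ contains $[-M-1,M+1]^2$.

For $n\in\nn^3\setminus\{0\}$, let $L_n(s)=b(n/|n|)+c(n/|n|)s$. Let $\mathcal E$ be the set of $n$ such that $b(n/|n|)<b_k$ and $c(n/|n|)>c_k$ for some $k$. Then $\mathcal E$ is recursively enumerable, and
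\begin{equation}\label{eq:supE}
f(s)=\sup_{n\in\mathcal E}L_n(s)\qquad(s\le-\eps).
\end{equation}
We use the theorem of Matiyasevich, Robinson, Davis and Putnam \cite{Ma93}, which states that every recursively enumerable set is Diophantine. It gives a polynomial $F$ with integer coefficients such that
\[
(x_1,x_2,x_3)\in\mathcal E\iff\exists\,x_5,\dots,x_h\in\nn,\quad F(x_1,x_2,x_3,x_5,\dots,x_h)=0 .
\]

We add \emph{witness letters} $z_1,\dots,z_h$, each with weight $1$ and scalar $\lambda$, where $\lambda$ is a large integer to be chosen. Let $w$ be a word in the $h+3$ letters. We denote by $\gamma_w$ the product of its scalars, by $n_i$ its number of letters $i$, and by $x_i$ its number of letters $z_i$. Let $\iota$ be the number of pairs of positions where the later letter is some $z_i$ and the earlier letter is $1$, $2$, $3$ or some $z_j$ with $j>i$. Define
\[
Q(w)=|w|\Big(F(x_1,x_2,x_3,x_5,\dots,x_h)^2+\sum_{i=1}^3(n_i-x_ix_4^2)^2+\iota\Big)\in\nn .
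\]
A non-empty word is \emph{valid} if $Q(w)=0$. The valid words are the words $z_1^{x_1}\cdots z_h^{x_h}w'$ where $F$ vanishes at $x$ and $w'$ is a word in $1,2,3$ with letter counts $x_4^2(x_1,x_2,x_3)$. In particular, $x\ne0$ for a valid word.

\subsection{The matrices}

For a letter $a$ and a function $\phi$ on words, let $(U_a\phi)(w)=\phi(wa)$. Let $V$ be the real span of the functions $U_wQ$.

This space has finite dimension, and each $U_a$ is invertible on it. To see this, let $N_a(w)$ count the letters $a$ in $w$, and let $N_{ab}(w)$ count the pairs formed by a letter $a$ and a later letter $b$. Give these functions the degrees $1$ and $2$. Then $Q$ is a polynomial in them, and
\[
U_cN_a=N_a+\mathbf 1_{a=c},\qquad U_cN_{ab}=N_{ab}+\mathbf 1_{b=c}N_a .
\]
So $U_c-I$ lowers the degree, which proves both claims. The functions $U_wQ$ take integer values, so the $U_a$ are rational in a basis made of such functions. The non-negative functions in $V$ form a proper cone $V_+$, which every $U_a$ preserves.

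Let $E=\rr\oplus V$, with the cone $\rr_+\times V_+$. Define
\[
C_a=1\oplus\lambda^2U_a,\qquad v=(1,Q),\qquad\xi(y,\phi)=y+\phi(\varnothing),\qquad\Pi=v\otimes\xi,
\]
where $\varnothing$ is the empty word. Then $\Pi$ is a projection, $\Pi\succeq0$, and
\begin{equation}\label{eq:test}
\xi(C_wv)=1+\lambda^{2|w|}Q(w).
\end{equation}
Let $\Gamma=\max_a\|C_a\|\ge1$, and take a rational number $0<\delta<\min\{1/2,\Gamma^{-2}\}$. The matrix $D=(1-\delta)\Pi+\delta I$ is invertible, and
\begin{equation}\label{eq:damping}
D^j=\Pi+\delta^j(I-\Pi)\succeq\tfrac12\Pi\qquad(j\ge1).
\end{equation}
We give each letter $a$ two colours, $0$ and $1$. On $E\oplus E$ we set
\[
A_{a,0}=\gamma_a(C_a\oplus D),\qquad A_{a,1}=\gamma_a(D\oplus C_a),
\]
both with weight $p_a$. This defines a rational measure whose atoms preserve a proper cone. While one copy of $E$ tests a run of letters, the other copy is being reset.

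\subsection{The upper bound}

Cut a coloured word into its maximal runs $w_1,\dots,w_N$ of one colour. In each copy of $E$, apply the product to $v$, evaluate $\xi$, and use \eqref{eq:test} and \eqref{eq:damping}. The geometric mean of the two bounds shows that the norm of the product is at least
\[
c\prod_{i=1}^N2^{-1/2}\gamma_{w_i}\big(1+\lambda^{2|w_i|}Q(w_i)\big)^{1/2},
\]
for a constant $c>0$. Hence $\mathcal S(s)\le1+2c^{-t}\sum_{N\ge1}(2^{t/2}T)^N$, where
\[
T=\sum_{w\ne\varnothing}p_w\gamma_w^{s}\big(1+\lambda^{2|w|}Q(w)\big)^{-t/2}e^{-|w|f(s)}.
\]

Below, $C_1$ is a constant that does not depend on $\lambda$ or on $t\ge\eps$. An invalid word has $Q(w)\ge1$. So the invalid words contribute to $T$ at most $\sum_{m\ge1}(C_1/\lambda)^{tm}$.

By \eqref{eq:types} and \eqref{eq:supE}, the valid words with a given witness vector $x$ contribute at most $(\lambda^{-t}e^{-f(s)})^{|x|}$. Summing over $x\ne0$ again gives at most $\sum_{m\ge1}(C_1/\lambda)^{tm}$.

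For large $\lambda$ we thus have $2^{t/2}T\le\frac12$ for all $t\ge\eps$. It follows that $\mathcal S(s)\le e^{Ct}$ for some constant $C$.

\subsection{The lower bound. Proof of Theorem~\ref{th:rational}}

Fix $n=(x_1,x_2,x_3)\in\mathcal E$ and a solution $x_5,\dots,x_h$ of $F=0$. Let $x_4$ be large, let $\mathcal V$ be the set of valid words with witness vector $x$, and let $m$ be their common length. Concatenate $N$ words of $\mathcal V$ with alternating colours.

In each copy of $E$, apart from the scalars, we obtain a product in which matrices $C_w$ with $w\in\mathcal V$ alternate with $D^m$. Expand each $D^m$ by \eqref{eq:damping}. This gives at most $2^N$ terms. In one term, the part between two consecutive factors $\Pi$ reduces to a scalar. Suppose that this part contains $q$ factors $\delta^m(I-\Pi)$. If $q=0$, the scalar is $1$ by \eqref{eq:test}. If $q\ge1$, its modulus is at most $C_2^{q+1}\Gamma^{m(q+1)}\delta^{mq}$, where $C_2$ does not depend on $m$. This is at most $1$ for large $m$, because $\delta\Gamma^2<1$.

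The same estimate bounds the two end parts, or the whole term if it contains no $\Pi$, by a constant that depends on $m$ but not on $N$. So the norm of the product is at most $C_m2^N\prod_i\gamma_{w_i}$. Letting $N\to\infty$, we get
\[
\PP(s)\ge\frac1m\Big(\log\sum_{w\in\mathcal V}p_w\gamma_w^s+s\log2\Big).
\]
As $x_4\to\infty$, the number of witness letters is $O(x_4)=o(m)$. By \eqref{eq:types}, the right-hand side tends to $L_n(s)$. Now \eqref{eq:supE} gives $\PP\ge f$, so $\PP=f$ on $(-\infty,-\eps]$. Lemma~\ref{lem:extension} completes the proof. \qed

\section{Large deviations of the spectral radius}\label{sec:spectral}

This section proves Theorem~\ref{th:spectral}. The spectral radius depends only on the cyclic word. We build two systems of cancellations that can impose the same constraints on a cyclic word, but never on a linear one.

\subsection{The measure}

Fix an integer $N>11^8$. Let
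\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S_a=\begin{pmatrix}1&a\\a&1+a^2\end{pmatrix}^{q}\quad(1\le a\le N),\qquad Y=\begin{pmatrix}2&3\\1&2\end{pmatrix}^{q}.
\]
The matrices $S_1,\dots,S_N,Y,Y^{\mathsf T}$ are hyperbolic, and their eigenlines are pairwise distinct. Fix small disjoint neighbourhoods of these lines. For large $q$, each of these matrices and of their inverses maps the complement of its repelling neighbourhood into its attracting one, and expands the vectors of this complement by a factor at least $e$. Therefore a reduced word of length $\ell$ in these generators has norm at least $e^\ell$. If it is cyclically reduced, its spectral radius is also at least $e^\ell$.

Let $\mu$ be the uniform probability measure on the $N+2$ elements
\[
(S_a,S_a)\quad(1\le a\le N),\qquad\mathsf r_1=(J,Y),\qquad\mathsf r_2=(Y,J).
\]
We call $\mathsf r_1$ and $\mathsf r_2$ \emph{markers}, and the other letters \emph{ordinary}. The Zariski closure of the generated semigroup contains the diagonal copy of $\SL_2$, whose Lie algebra is a maximal subalgebra. Since $\mathsf r_1$ does not normalize it, the closure is $\SL_2\times\SL_2$. On $\rr^2\otimes\rr^2$, the norm and the spectral radius are the products of those of the two coordinates.

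\subsection{Counting small products}

We will use the identity $JgJ^{-1}=(g^{\mathsf T})^{-1}$ for $g\in\SL_2$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item At most $11^nN^{n/8}$ words of length $n$ have norm at most $e^{n/4}$.
\item For odd $n$, at most $11^nN^{3n/8}$ words of length $n$ have spectral radius at most $e^{n/4}$.
\item For even $n\ge2$, at least $N^{n/2-1}$ words of length $n$ have spectral radius $\rho(JY)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the first coordinate of a product, move all the factors $J$ to the right. An ordinary letter becomes $S_a$ or $S_a^{-1}$, according to the parity of the number of $\mathsf r_1$ before it. Likewise, $\mathsf r_2$ becomes $Y$ or $(Y^{\mathsf T})^{-1}$. The inverses of these last two matrices never appear, so they never cancel.

Free reduction thus defines a non-crossing partial matching $\mathcal M_1$ of the ordinary positions. Two matched positions carry the same letter. Between them there is no $\mathsf r_2$, an odd number of $\mathsf r_1$, and an even number of ordinary letters. The second coordinate defines a matching $\mathcal M_2$, with the roles of the markers exchanged. If $\ell_i$ is the number of ordinary positions not matched by $\mathcal M_i$, then the norm is at least $e^{\ell_1+\ell_2}$. So we may assume that $\ell_1+\ell_2\le n/4$.

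Consider the multigraph on the ordinary positions with edge set $\mathcal M_1\sqcup\mathcal M_2$. Its components are paths, possibly reduced to a point, and cycles of even length. The number of paths is the number of vertices minus the number of edges, which is $(\ell_1+\ell_2)/2\le n/8$. There is no cycle. Indeed, both edges at the leftmost vertex of a cycle would point to the right, and the next marker would have to be both $\mathsf r_1$ and $\mathsf r_2$.

The markers and the two matchings are determined by one of $11$ symbols at each position. Two symbols stand for the markers. The other nine record whether an ordinary position opens a pair, closes a pair or is unmatched, in each matching. The word is then determined by one letter for each component. This proves (1).

(2) If the marker $\mathsf r_i$ is absent, the $i$-th coordinate is a cyclically reduced word of length $n$, and the spectral radius is at least $e^n$. So both markers occur.

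Rotate the word so that it ends with its last $\mathsf r_2$, and define $\mathcal M_1$ from the rotated word as above. The first coordinate is conjugate to $gJ^k$, where $g$ is a reduced word of length at least $\ell_1$ whose last letter cannot cancel. Its square is $\pm g\cdot J^kgJ^{-k}$, a cyclically reduced word of length at least $2\ell_1$. Hence the first coordinate has spectral radius at least $e^{\ell_1}$. Define $\mathcal M_2$ in the same way, using the last $\mathsf r_1$. Again $\ell_1+\ell_2\le n/4$, so there are at most $n/8$ paths.

Each matched pair now bounds an arc of $\zz/n\zz$ with the properties listed in (1), and cycles may occur. A cycle of length two consists of two complementary arcs. Each of them contains an odd number of markers and an even number of interior ordinary letters, which forces $n$ to be even. For odd $n$, every cycle thus has at least four vertices. So there are at most $n/8+n/4$ components, and we conclude as in (1).

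(3) Let $u$ be a word of $n/2-1$ ordinary letters, and let $\bar u$ be its reversal. The matrices $S_a$ are symmetric, so $S_{\bar u}=S_u^{\mathsf T}$. The first coordinate of $\mathsf r_1u\,\mathsf r_2\bar u$ is $JS_uYS_u^{\mathsf T}$, which is conjugate to $S_u^{\mathsf T}JS_uY=JY$. The second coordinate is $YS_uJS_u^{\mathsf T}=YJ$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:spectral}}

Suppose that $\frac1n\log\rho(W_n)$ satisfies the large deviation upper bound along even $n$, with some rate function $I$. By Lemma~\ref{lem:count}(3),
\[
-\inf_{x\le1/8}I(x)\ge\tfrac12\log N-\log(N+2).
\]
Suppose also that the lower bound with the same $I$ holds for $\frac1n\log\rho(W_n)$ along odd $n$, or that it holds for $\frac1n\log\|W_n\|$. By Lemma~\ref{lem:count}(2) in the first case and Lemma~\ref{lem:count}(1) in the second,
\[
-\inf_{x<1/4}I(x)\le\log11+\tfrac38\log N-\log(N+2).
\]
Together these give $\frac18\log N\le\log11$, which contradicts the choice of $N$. \qed

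\section{Examples}\label{sec:examples}

\subsection{Dense phase transitions and non-computable pressure}

Let $(s_k)_{k\ge1}$ be a sequence of distinct points of $(-\infty,-\eps)$. The function
\[
f(s)=\sum_{k\ge1}2^{-k}\,\frac{(s-s_k)^+}{1+|s_k|}=\sup_{F\text{ finite}}\ \sum_{k\in F}2^{-k}\,\frac{s-s_k}{1+|s_k|}
\]
is admissible, and it fails to be differentiable exactly at the points $s_k$. So every countable subset of $(-\infty,-\eps)$ is the set of first-order phase transitions, in this half-line, of three Zariski dense $3\times3$ matrices. If $\eps$ is rational and $(s_k)$ is a computable enumeration of the rationals below $-\eps$, then $f$ is effective. It is then the pressure of a rational measure satisfying \textbf{(Zar)}.

The pressure can also be smooth and nowhere analytic on $(-\infty,-\eps)$. It suffices to take for $f''$ a positive, smooth, nowhere analytic function with $\int(1+|s|)f''(s)\,ds<\infty$.

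Finally, let $\Omega=\sum_{k\in\mathcal H}4^{-k}$, where $\mathcal H\subset\nn$ is the halting set. This number is not computable, but the constant function $\Omega$ is effective. Taking $\eps=1$, we obtain a rational measure satisfying \textbf{(Zar)} with $\PP(-1)=\Omega$.

\subsection{Prescribed rate functions. Proof of Corollary~\ref{cor:rate}}

Let $f(s)=\max_{x\in[a,b]}(sx-J(x))$, and choose $\eps>0$ with $J'(b^-)<-\eps$. The restriction of $f$ to $(-\infty,-\eps]$ is admissible. By Theorem~\ref{th:main}, there is a probability measure with three atoms, satisfying \textbf{(Zar)}, whose pressure on this half-line is $f-c$ for some constant $c$.

By \cite{Se19}, its rate function is $I(x)=\sup_{s\in\rr}(sx-\PP(s))$. Both $f$ and $\PP$ are convex and have left derivative $b$ at $-\eps$. For $x\le b$, the suprema that define their Legendre transforms can therefore be restricted to $s\le-\eps$. Hence $I(x)=\sup_{s\in\rr}(sx-f(s))+c$. This equals $J(x)+c$ on $[a,b]$ and $+\infty$ for $x<a$. \qed

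\subsection{Non-invertible matrices in dimension two}

The assumptions of \cite{Ha25} are that the matrices have no common non-trivial invariant complex subspace, and that some normalized products converge to a matrix of rank one. Under these assumptions, dimension two is enough.

\begin{proposition}\label{prop:two}
Let $f$ be admissible. There is a measure with three atoms on the real $2\times2$ matrices, satisfying the two assumptions above, such that no product vanishes and $\PP=f$ on $(-\infty,-\eps]$.
\end{proposition}

\begin{proof}
We keep $B$, $K$, $g$ and the weights of Section~\ref{sec:three}. This time we choose $r_k$ and $I_k$ such that $\frac52K(1-r_k)=c_k+2^{-k}$, and $b_k-2^{-k}<g<b_k$ on $I_k$. We apply Proposition~\ref{prop:angles}. The functions $L_k(s)=g(u_k)+\frac52K(1-r_k)s$ satisfy \eqref{eq:lines}. Lift $\theta_1$ and $\theta_2$ to $\rr$, and set
\[
A_1=e^{5K/2}R_{\pi\theta_1},\qquad A_2=e^{5K/2}R_{\pi\theta_2},\qquad A_3=e^K\diag(1,0).
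\]
The matrix $A_3$ has rank one, and $A_1$ preserves neither of its two invariant lines. So both assumptions hold.

For a word \eqref{eq:word} we have the exact formula
\[
\|A_w\|=e^{K(j_0+\dots+j_N)}\prod_{i=1}^Ne^{5K|w_i|/2}\,|\cos(\pi n(w_i)\cdot\theta)| .
\]
It is never zero, so no product vanishes. The factor of a non-resonant run is at least $e^{K|w_i|}$. The factor of a run of type $k$ lies between $e^{-1/2}$ and $1$ times $e^{5K(1-r_k)m_k/2}$.

We now argue as in Lemma~\ref{lem:upper}. Each sum over $j_i$ is at most $1$, and each sum over a run is at most $e^{t/2}e^{-Kt/2}\le\frac12$. So $\mathcal S(s)<\infty$ and $\PP\le f$. The words $3w_13w_2\cdots w_N3$ whose runs all have type $k$ give $\PP(s)\ge L_k(s)+o(1)$ as $k\to\infty$. Hence $\PP=f$.
\end{proof}

\end{document}
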